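# Unbounded rogue bursts from forced symmetry breaking in a dissipative lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice of Hopf oscillators with broken $D_4$ symmetry in which Subramanian, Knobloch and Kevrekidis observed rogue bursts numerically. For their coefficients, on any finite graph and at any coupling strength, we prove that single-site bursts of arbitrarily large height exist. Near the threshold for such a burst, its height has a power-law tail with exponent $(\sqrt{881}-29)/2$, independent of the coupling. For a second explicit set of coefficients we prove that weak coupling creates sustained, unbounded rogue activity. The isolated oscillator then has a stable periodic orbit and no unbounded global solution. The coupled ring has global solutions with rogue bursts at any prescribed sequence of sites and cycles, with heights chosen freely from an infinite geometric ladder. The construction extends to every spatial dimension.

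## I. Introduction

Rogue waves have been studied in water, in optical fibers, in plasmas and in ultracold gases [1,2]. Their best developed theory is conservative and rests on exact solutions such as the Peregrine soliton [3]. Less has been proved for driven dissipative media. Rare intense events have been examined by simulation and scaling arguments in Ginzburg–Landau [4] and reaction–diffusion [5] models, and by a random-phase hypothesis in maps describing homoclinic bursting [6].

Subramanian, Knobloch and Kevrekidis [7] proposed a dissipative mechanism based on two nearly degenerate oscillatory modes [8]. Moehlis and Knobloch [9], building on Swift's analysis of the symmetric problem [10], had shown that such a pair of modes can burst by following a heteroclinic cycle through infinite amplitude. In [7], 37 periodically spiking units were coupled on a ring. Simulations at weak coupling showed localized bursts, with amplitudes of order $10^8$, at irregular sites and times. To our knowledge it has remained unproved that coupling can produce such events, that they can recur forever, or that their heights have no upper bound.

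We prove two results. Theorem 1 applies to the coefficients of [7] at every coupling. It gives the height, duration, localization and tail law of a large isolated burst. Theorem 2, our main result, shows for different coefficients that arbitrarily weak coupling produces every infinite pattern of rogue bursts. It rests on an elementary exact solution that runs from infinity to infinity, and on a passage estimate that remains valid when neighboring sites burst together with very different heights.

Several ideas come from earlier work. For one noisy oscillator, Moehlis [11] used a linearized saddle map to relate burst height to distance from a stable manifold. The eigenvalue ratio in Theorem 1 appears in that map. The description of blow-up by stable manifolds at infinity is developed in [12]. Infinitely many symbols arise from a logarithmic phase shift in forced homoclinic loops [13], and they code unbounded oscillations in celestial mechanics [14]. Our degree argument is in the spirit of covering relations [15].

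Section II introduces the model and contains the theorems and their proofs. Section III discusses what remains open. The Appendix treats the flow at infinite amplitude.

## II. Model

### A. The oscillator and its dynamics at infinity

Each site of a finite graph carries $z_j=(z_{+,j},z_{-,j})\in\mathbb C^2$, with amplitude $r_j=|z_j|^2$, and

$$
\dot z_{\pm,j}=\big[\lambda\pm\Delta\lambda+i(\omega\pm\Delta\omega)+Ar_j+B|z_{\pm,j}|^2\big]z_{\pm,j}+C\bar z_{\pm,j}z_{\mp,j}^2+K\sum_{l\sim j}(z_{\pm,l}-z_{\pm,j}).\tag{1}
$$

The $C$ term is that of [9,11]. The preprint of [7] prints $z_\pm^2$ there, but its angular equations correspond to (1). A rotating frame removes $\omega$.

For an isolated oscillator put $u+iv=2z_+\bar z_-$ and $w=|z_+|^2-|z_-|^2$. Then $r^2=u^2+v^2+w^2$ and

$$
\begin{aligned}
\dot u&=2\lambda u-2\Delta\omega\,v+a_1ru-(b_2+b_3)vw,\\
\dot v&=2\lambda v+2\Delta\omega\,u+a_2rv+b_2uw,\\
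\dot w&=2\lambda w+2\Delta\lambda\,r+a_3rw+b_3uv.
\end{aligned}\tag{2}
$$

Here $a_{1,2}=2A_R+B_R\pm C_R$, $a_3=2(A_R+B_R)$, $b_2=B_I-C_I$ and $b_3=2C_I$. We use two sets of coefficients, of which set I is that of [7].

| Set | $A$ | $B$ | $C$ | $(a_1,a_2,a_3)$ | $(b_2,b_3)$ |
|---|---|---|---|---|---|
| I | $1-1.5i$ | $-2.8+5i$ | $1+i$ | $(0.2,-1.8,-3.6)$ | $(4,2)$ |
| II | $5+iA_I$ | $-10+14i$ | $1+i$ | $(1,-1,-10)$ | $(13,2)$ |

Let $\rho=1/r$, $n=(u,v,w)/r$ and $\psi=\arg z_+$. Primes denote derivatives in the time $\tau$ defined by $d\tau=r\,dt$. Then

$$
\rho'=-g(n)\rho+O(\rho^2),\qquad n'=F(n)+O(\rho),\qquad \psi'=\Omega(n)+O(\rho),\tag{3}
$$

where $g=\sum a_in_i^2$, the function $\Omega$ is smooth for $n_3\ne-1$, and

$$
F=\big(a_1n_1-(b_2+b_3)n_2n_3,\ a_2n_2+b_2n_1n_3,\ a_3n_3+b_3n_1n_2\big)-gn .
$$

Let $e_1,e_2,e_3$ be the coordinate vectors. The points $u_\infty=(0,e_1)$ and $v_\infty=(0,e_2)$ are hyperbolic equilibria of the $(\rho,n)$ system. We call the symmetry $z_-\mapsto-z_-$ the mirror. It reverses $u$ and $v$.

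On the sphere, $e_1$ is a saddle. Its positive eigenvalue $\mu$ solves $(\mu+a_1-a_2)(\mu+a_1-a_3)=b_2b_3$. We set $\alpha=\mu/a_1$, so that

$$
\alpha=\tfrac12(\sqrt{881}-29)\approx0.341\ \ \text{(set I)},\qquad \alpha=\tfrac12(\sqrt{185}-13)\approx0.301\ \ \text{(set II)}.
$$

The unstable branches $\gamma_\pm$ of $e_1$ are labeled by the sign of $n_2$. They are exchanged by the symmetry $(n_2,n_3)\mapsto-(n_2,n_3)$ of $F$ and $g$.

**Lemma 1.** *For both sets there is a compact region $\mathcal R\subset S^2$ on which $g<0$ and on whose boundary $F$ points strictly inward. Every orbit of $F$ enters its interior, except the sources $\pm e_3$ and the stable manifolds of $\pm e_1$. The branches $\gamma_\pm$ enter it. For set II every orbit tends to an equilibrium, and $\gamma_\pm$ tends to $\pm e_2$.*

The proof is in the Appendix. Along $\gamma_\pm$, the equation $(\ln\hat r)'=g$ therefore defines a burst profile $\hat r$ that decays exponentially as $\tau\to\pm\infty$. We normalize it by $\max\hat r=1$. Let $\Lambda(n)$ be the linear form in $(n_2,n_3)$ given by the left eigenvector for $\mu$. We scale it so that

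$$
\hat r^{-\alpha}\Lambda(n)\to\pm1\quad\text{along }\gamma_\pm\text{ as }\tau\to-\infty.\tag{4}
$$

The convergence is exponential.

We regard coupling as a forcing $f(t)$ added to $\dot z$. It contributes $O(\rho^{3/2}|f|)$ to $(\ln\rho)'$, $n'$ and $\psi'$. A bursting neighbor makes $f$ arbitrarily large, so we measure it by

$$
\|f\|=\sup_{|I|\le1}|I|^{-1/2}\int_I|f|\,dt,
$$

where $I$ ranges over time intervals. Below, $\lesssim$ and $\asymp$ denote inequality and equality up to constant factors, and $c$ denotes a small positive constant.

**Lemma 2.** *Let $\|f\|\le\epsilon$, with $\epsilon$ small.*

*(a) On a unit $\tau$-interval where $\rho\le2$, the value of $\rho$ changes by a bounded factor, and $\int|f|\,dt\lesssim\epsilon\rho^{1/2}$.*

*(b) Let $y$ be the displacement of $(\rho,n)$ from $u_\infty$ or $v_\infty$. If $\theta$ is small and $|y|\le\theta$ on $[\tau_1,\tau_2]$, then*

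$$
|y(\tau)|\lesssim e^{-c(\tau-\tau_1)}+e^{-c(\tau_2-\tau)}.\tag{5}
$$

*Part (b) also holds for bounded $f$, with $\theta$ depending on the bound.*

*Proof.* While $\rho$ stays within a fixed factor of its starting value, the elapsed $t$-time is $O(\rho)$. This gives the integral bound, so the forcing changes $\ln\rho$ by $O(\epsilon)$. The unforced part of $(\ln\rho)'$ is bounded, and (a) follows by continuation.

For (b), write $y'=\mathsf Jy+e$ with $\mathsf J$ hyperbolic and $|e|\lesssim(\theta+\rho^{1/2}|f|)|y|$. In both cases the bracket has a small integral over every unit $\tau$-interval. Integrate the stable components from $\tau_1$ and the unstable components from $\tau_2$. Take $c$ below the spectral gap, and let $S$ be the supremum of $|y|$ divided by the right side of (5). Variation of constants gives $S\le O(\theta)+S/2$. ∎

We use one consequence repeatedly. If the duration of a passage tends to infinity and the effect of the forcing near the exit tends to zero, then the exit point approaches the unstable manifold.

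### B. Localized bursts and their precursor at arbitrary coupling

Let $\Sigma_j$ be the set of initial data for which $r_j\to\infty$ in finite time while all other sites stay bounded.

**Theorem 1.** *Take set I or II, any linear coefficients, any $K$ and any finite graph. Then $\Sigma_j$ is nonempty. Let $z^*\in\Sigma_j$ and let $R$ be sufficiently large. On a neighborhood $U$ of $z^*$ there are a $C^1$ function $D$, with $D(z^*)=0$ and $\nabla D\ne0$, and a continuous function $G>0$, with the following properties.*

*(a) Data with $D=0$ lie in $\Sigma_j$. For $D\ne0$, the amplitude $r_j$ rises from $R$ to a finite maximum $M$, at a time $t_M$, and returns to $R$. On this excursion*

$$
M=(G|D|)^{-1/\alpha},\qquad r_j(t)\asymp\frac{M}{1+M|t-t_M|}.\tag{6}
$$

*(b) Uniformly in $M$, the excursion lasts $O(1/R)$, and every other $z_l$ changes by $O(R^{-1/2})$ during it.*

*(c) If the initial data have a continuous probability density $\varpi$ with compact support in $U$, then*

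$$
\lim_{M_0\to\infty}M_0^{\alpha}\,\mathbb P(M>M_0)=\int_{D=0}\frac{2\varpi}{G|\nabla D|}\,dS .
$$

*In particular, $M$ has infinite mean unless $\varpi$ vanishes on $\{D=0\}$.*

*Proof.* Near $n=e_1$, use the variables $q=r_j^{-1/2}$, $n$, $\psi$ of site $j$, together with the other $z_l$. In the time $\tau$ of site $j$, system (1) extends smoothly through $q=0$:

$$
q'=-\tfrac12gq+O(q^3),\quad n'=F+O(q^2),\quad\psi'=\Omega+O(q^2),\quad z_l'=O(q).
$$

The manifold $\mathcal M=\{q=0,\ n=e_1\}$ is invariant. We make it compact by modifying the equations outside a bounded range of the $z_l$. The flow on $\mathcal M$ is a rigid rotation, and the normal directions are hyperbolic, with exactly one unstable.

Such a manifold has a $C^3$ local stable manifold of codimension one, which contains all orbits that stay near it [16]. Its points with $q>0$ blow up in the finite time $\int q^2d\tau$. Hence $\Sigma_j\ne\emptyset$.

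Conversely, let $z^*\in\Sigma_j$. The limit set of $n(\tau)$ is connected and invariant under $F$. It misses the interior of $\mathcal R$, since otherwise $r_j$ would eventually decrease. If it contained $\pm e_1$ and another point, it would contain an unstable branch, which enters $\mathcal R$. By Lemma 1 it is thus one of the points $\pm e_1,\pm e_3$. The last two are excluded because $g(e_3)<0$. Using the mirror, we may assume $n\to e_1$.

Write the local stable manifold as $\xi=0$, where $\xi$ is $C^3$ and $d\xi=d\Lambda$ on $\mathcal M$. Invariance gives $\xi'=(\mu+O(q+|n-e_1|))\xi$. Hence $J=\xi r_j^{-\alpha}$ satisfies

$$
J'=\eta J,\qquad \eta=O(|y|^{1/2}),
$$

with $\eta$ continuous. Let $D$ be the value of $J$ at the fixed time when the orbit of $z^*$ makes its final crossing of $r_j=R$, and put $\tau=0$ there. Then $\nabla D\ne0$ near $z^*$, since the flow is a diffeomorphism.

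For small $D\ne0$ the orbit leaves the $\theta$-ball about $u_\infty$ at a large time $\tau_+$. It then follows $\gamma_\pm$ into $\mathcal R$ within a bounded $\tau$-time. It stays in $\mathcal R$ while $r_j\ge R$, because the perturbation of $F$ is $O(1/R)$.

Thus $\dot\rho=-(\ln r_j)'$ is comparable to $-1$ on the ascent and to $+1$ on the descent. This gives the profile in (6), the duration, and $\int q\,d\tau\lesssim R^{-1/2}$. The last bound proves (b). By continuation it also justifies treating the other sites as bounded.

Now let the initial point tend to a point of $\{D=0\}$, and fix a large $S$. By (5), $J$ changes by a factor $1+O(e^{-cS})$ between $\tau=S$ and $\tau=\tau_+-S$. By (4),

$$
M^\alpha|J(\tau_+-S)|=1+O(e^{-cS})+o(1).
$$

Letting $S\to\infty$ shows that $M^{-\alpha}/|D|\to\exp\int_0^\infty\eta\,d\tau$, where the integral is taken along the limiting orbit. This limit is positive and continuous on $\{D=0\}$, which proves (a).

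Finally, $M>M_0$ exactly when $G|D|<M_0^{-\alpha}$. Using $D$ as a coordinate gives (c). ∎

The function $J$ is a quantitative precursor. During the ascent, $|J|^{-1/\alpha}$ predicts the height with small relative error, even when $M$ exceeds the current amplitude by an arbitrarily large factor.

### C. An exact excursion to infinity and its response to forcing

From now on we take set II with

$$
\Delta\lambda=-\tfrac12,\qquad\Delta\omega=\tfrac14,\qquad\beta:=2A_I+14\ne0 .
$$

Rescaling $z$ and $t$ multiplies $K$ and all linear coefficients by a common factor. The symmetry breaking may therefore be as weak as desired.

At $\lambda=0$, substitution shows that (2) has the solution

$$
u=\frac1{2\cos(t/2)},\quad v=\frac1{2\sin(t/2)},\quad w=0,\quad r=\frac1{\sin t},\qquad0<t<\pi.\tag{7}
$$

Let $Z(t)\in\mathbb C^2$ be the corresponding solution with $\psi(\pi/2)=0$. Along it, $r=\cosh\tau$ and $h:=n_1^2-n_2^2=\tanh\tau$.

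The eigenvalues at $v_\infty$ are $1,-3,-4$, and those at $u_\infty$ are $\alpha,-1,-13-\alpha$. So (7) is the unstable orbit of $v_\infty$. It ends at $u_\infty$, and $\gamma_+$ closes the cycle.

Fix $\theta_1\ll\theta$. A solution is *launched* at time $b$ if $r(b)\ge\epsilon^{-2}$ and $|n(b)-e_2|\le\theta_1$. Its *mid-flight* is the first later time at which $u=v$.

**Proposition.** *There are real-linear functionals $\mathcal D,\mathcal T$, given by integration over $(0,\pi)$ against kernels of size $O((\sin t)^{1/2+\alpha})$, with*

$$
\mathcal D[Z]>0,\qquad\mathcal D[iZ]=\mathcal T[iZ]=\mathcal D[\dot Z]=0,\qquad\mathcal T[\dot Z]=-\pi.\tag{8}
$$

*Let the oscillator with $\lambda=0$ and forcing $\|f\|\le\epsilon$ be launched at time $b$. Let $\psi_0$ be its mid-flight phase and put $\tilde f(t)=e^{-i\psi_0}f(b+t)$. The following hold as $\epsilon\to0$, uniformly in $f$ and in the launched state.*

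*(a) $z(b+t)=e^{i\psi_0}Z(t)+o(1)$, locally uniformly in $(0,\pi)$.*

*(b) At a later time $b_*$, one of three things happens. The solution blows up, and we put $d=0$. Or it has passed a peak of height $M$ and is launched again, and $d=M^{-\alpha}$. Or it has passed such a peak and its mirror image is launched, and $d=-M^{-\alpha}$. In every case*

$$
d=\mathcal D[\tilde f]+o(\epsilon),\qquad b_*-b=\pi+\mathcal T[\tilde f]+o(\epsilon),\tag{9}
$$

*and $r(t)\lesssim1/\min(t-b,\,b_*-t)$.*

*(c) If $d>0$, the continuously followed phase increases by $\beta\ln M+\beta_0+o(1)$ from this mid-flight to the next, where $\beta_0$ is a constant.*

*Proof.* It suffices to consider an arbitrary sequence of such solutions with $\epsilon\to0$.

*Step 1: the route.* Since $e_2$ is a sink of $F$, the orbit stays in the $\theta$-ball about $v_\infty$ for a $\tau$-time tending to infinity. It must leave because $\rho$ grows. By Lemma 2 it leaves along (7), which it follows into the ball about $u_\infty$. If it stays there, it blows up. Otherwise it leaves after a long time along $\gamma_\pm$.

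Put $\tau=0$ at mid-flight. Let $\tau_-$ be the launch time and $\tau_+\le\infty$ the exit time from the second ball. For $\tau_+<\infty$, choose $b_*$ a fixed $\tau$-time after the exit, when the peak has passed and $n$ is within $\theta_1$ of $\pm e_2$. The ratio $M/r(\tau_+)$ tends to a constant.

By (5), the distance to $v_\infty$ has a bounded integral over $[\tau_-,0]$, and the distance to $u_\infty$ has a bounded integral over $[0,\tau_+]$. Hence $r\asymp e^{|\tau|}$ on $[\tau_-,\tau_+]$. Since $dt=d\tau/r$, this gives (a) and the bound on $r(t)$.

*Step 2: the transverse equation.* Put $\zeta=2uv/r-1-6w$ and $H=(\zeta,w)^T$, so that $H=0$ on (7). Without forcing, (2) gives the exact equation

$$
H'=\mathsf AH,\qquad\mathsf A=\begin{pmatrix}-6-h&\ 24+20n_1^2-24n_2^2+2n_1n_2(\rho+10n_3)\\1&-4\end{pmatrix}.\tag{10}
$$

The eigenvalues of $\mathsf A$ are $-4,-5$ at $v_\infty$, and $1+\alpha,-12-\alpha$ at $u_\infty$. Let $E(\tau)=e^{-4\tau}$ for $\tau\le0$ and $E(\tau)=e^{(1+\alpha)\tau}$ for $\tau\ge0$. By Step 1 and Gronwall's inequality, the propagator of (10) along our solution obeys

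$$
|\Phi(\tau,\sigma)|\lesssim E(\tau)/E(\sigma),\qquad\tau\ge\sigma.
$$

So does the propagator $\Phi_0$ along $Z$.

The differential $dH$ with respect to $z$ is $O(r^{1/2})$. By Lemma 2(a), the forcing contributes $O(\epsilon)$ to $H$ per unit $\tau$-interval. Also $|H(\tau_-)|\lesssim r(b)$ and $E(\tau_-)\asymp r(b)^4$. Variation of constants gives

$$
|H(\tau)|\lesssim r(b)^{-3}E(\tau)+\epsilon\ \ (\tau\le0),\qquad|H(\tau)|\lesssim\epsilon E(\tau)\ \ (\tau\ge0).\tag{11}
$$

For bounded $\tau$ it also gives $H=H_f+o(\epsilon)$, where

$$
H_f(\tau)=(\zeta_f,w_f)^T=\int_{-\infty}^\tau\Phi_0(\tau,\sigma)\,dH_Z[\tilde f]\,\operatorname{sech}\sigma\,d\sigma .
$$

Indeed, the range $\sigma<-S$ contributes $O(\epsilon e^{-4S})$ to both expressions. On the remaining range their kernels converge uniformly as functions of $t$, and $\int|f|\,dt\lesssim\epsilon$.

*Step 3: the height.* The left eigenvector of $\mathsf A(u_\infty)$ for $1+\alpha$ is $\ell\propto(1,8+\alpha)$. At $\rho=0$, the linear part of $\ell H/r$ is proportional to $2n_2+(2+\alpha)n_3$, which is a positive multiple of $\Lambda$. Scale $\ell$ so that this linear part equals $\Lambda$, and put $J=r^{-1-\alpha}\ell H$.

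For $\tau\ge0$, (10) and (11) give $|J|\lesssim\epsilon$. They also show that the variation of $J$ on a unit interval is $O(\epsilon\sup|y|)$, with $y$ measured from $u_\infty$. By (5),

$$
J(\tau_+-S)-J(S)=O(\epsilon e^{-cS}).
$$

By (4), $M^\alpha J(\tau_+-S)=\pm1+O(e^{-cS})+o(1)$. In the blow-up case $J\to0$, since $|H|\lesssim r$.

The same differential estimate along $Z$ shows that the row vector

$$
P(\sigma)=\lim_{\tau\to\infty}(\cosh\tau)^{-1-\alpha}\ell\,\Phi_0(\tau,\sigma)
$$

exists and is $O(1/E(\sigma))$. It equals $(\cosh\sigma)^{-1-\alpha}(\ell+o(1))$ as $\sigma\to\infty$. Insert $H(S)=H_f(S)+o(\epsilon)$ into $J(S)$, and let $\epsilon\to0$ and then $S\to\infty$. This gives the first formula in (9), with

$$
\mathcal D[\tilde f]=\int_0^\pi P\,dH_Z[\tilde f]\,dt .
$$

The kernel is $O(r^{-1/2-\alpha})$, as claimed. We also obtain $M\gtrsim\epsilon^{-1/\alpha}\gg\epsilon^{-2}$, so the amplitude at $b_*$ is large enough for a launch.

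Along $Z$, the upper right entry of $\mathsf A$ equals $(1+h)(23-h)\ge0$. Both off-diagonal entries are thus nonnegative, so $\Phi_0$ and $P$ have nonnegative entries. Since $dH_Z[Z]=(2,0)^T$ and $P_1>0$ for large $\sigma$, we get $\mathcal D[Z]=2\int P_1\,dt>0$.

*Step 4: the time.* Put $\chi=(u^2-v^2)/r$ and $\Theta=\pi/2+\arctan\chi$. On (7), $\Theta=t$. Without forcing, (2) gives

$$
\dot\chi=1+\chi^2+3\zeta+(h-10)w+O(|H|^2),
$$

with a uniform constant. Here we used $u^2+v^2=\chi^2+(2uv/r)^2+w^2(1-n_3^2)$. With forcing,

$$
\dot\Theta=1+\frac{3\zeta+(h-10)w+O(|H|^2)}{1+\chi^2}+d\Theta[f].
$$

On $[\tau_-,\tau_+]$ we have $1+\chi^2\asymp r^2$ and $|d\Theta|\lesssim r^{-3/2}$. Over this interval $\Theta$ increases by $\pi+O(\epsilon^2)$, and the time remaining until $b_*$ is $O(\epsilon^2)$.

By (11) and $\alpha<1/2$, the quadratic term contributes

$$
\int|H|^2r^{-3}d\tau\lesssim\epsilon^2+1/r(b)\lesssim\epsilon^2.
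$$

The contribution of the linear terms from $|\tau|>S$ is $O(\epsilon e^{-S}+\epsilon^2)$. Step 2 therefore gives the second formula in (9), with

$$
\mathcal T[\tilde f]=-\int_{\mathbb R}\big[3\zeta_f+(h-10)w_f\big]\operatorname{sech}^3\tau\,d\tau-\int_0^\pi d\Theta_Z[\tilde f]\,dt .
$$

Fubini's theorem and the bound on $\Phi_0$ show that the kernel is $O(r^{-3/2})$. The remaining identities in (8) follow from $dH_Z[iZ]=dH_Z[\dot Z]=0$, $d\Theta_Z[iZ]=0$ and $d\Theta_Z[\dot Z]=1$.

*Step 5: the phase.* From (1), $\Omega(e_1)=A_I+15/2$ and $\Omega(e_2)=A_I+13/2$. Near $u_\infty$, the variation of $\psi-\Omega(e_1)\ln r$ on a unit interval is $O(\sup|y|)$. By (5) and Step 1, its increment from mid-flight to $\tau_+$ converges to a constant. Likewise, the increment of $\psi+\Omega(e_2)\ln r$ from $\tau_+$ to the next mid-flight converges to a constant. At both mid-flights $r\to1$, and $r(\tau_+)/M$ converges. Adding the two increments proves (c). ∎

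### D. Weakly coupled ring of $N$ nodes

**Theorem 2.** *Take the coefficients of Sec. II C and a ring with odd $N\ge5$, for example $N=37$. Put*

$$
\vartheta=2\pi/N,\qquad\lambda=K(2-2\cos\vartheta+\delta).
$$

*For every sufficiently small $\delta>0$ and all $0<K<K_0(\delta)$, the following hold.*

*(a) The isolated oscillator (2) with this $\lambda$ has an asymptotically stable periodic orbit. Each of its solutions that exists for all $t\ge0$ is bounded.*

*(b) For every sequence $k^{(0)},k^{(1)},\dots$ in $\mathbb Z^N$, the ring has a solution for all $t\ge0$ in which each site spikes once per cycle of length $\pi+O(K)$. The heights in cycle $m$ satisfy*

$$
\beta\ln\frac{M_j^{(m)}}{M_l^{(m)}}=2\pi\big(k_j^{(m)}-k_l^{(m)}\big)+O(\delta),\qquad\min_jM_j^{(m)}\asymp(K\delta)^{-1/\alpha}.\tag{12}
$$

*The implied constants depend only on $N$ and $A_I$.*

For example, take $A_I=-1.5$ as in [7], so that $\beta=11$. The symbol $k^{(m)}=0$ gives a quiet cycle with nearly equal spikes. A single entry $k>0$ raises the chosen site by a factor close to $e^{2\pi k/11}$, while all other sites stay at the background level. The sites, the cycles and the integers $k$ can be chosen independently, and $k$ may grow arbitrarily fast with $m$.

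*Proof.* We apply the Proposition at each site, with

$$
f_j=\lambda z_j+K(z_{j+1}+z_{j-1}-2z_j).
$$

*Step 1: the forcing stays small.* Suppose all sites are launched at time $0$. Suppose also that the $f_j$, set to zero after some time $t$, have norm at most $\epsilon$. Repeated use of the bound on $r(t)$ in the Proposition gives $\|z_j1_{[0,t]}\|\le c_0$, with $c_0$ independent of $\epsilon$. Since $\lambda\le3K$, it follows that $\|f_j1_{[0,t]}\|\le7c_0K$.

Take $\epsilon=14c_0K$. By continuation, the bound holds as long as the lattice solution exists. If that solution blows up, we set all $f_j=0$ afterwards, so that each site still completes its flight and has a value $d_j$. At least one $d_j$ is then zero.

*Step 2: the isolated oscillator.* Step 1 also applies to $f=\lambda z$. Every launched solution has $d=\lambda\mathcal D[Z](1+o(1))>0$. Choose a short arc transverse to $\gamma_+$ within $\theta_1$ of $e_2$. Its product with $\{0<\rho\le\epsilon^2\}$ is a section, and the return map sends this section into a compact subset of itself.

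At both $u_\infty$ and $v_\infty$, the sum of any two eigenvalues is negative. A returning orbit spends all but a bounded $\tau$-time near these points, and its total $\tau$-time tends to infinity as $K\to0$. By (5), its linearized flow contracts all area elements by a factor tending to zero (compare [17]). Apply this to the element spanned by the vector field and a tangent vector to the section. It follows that the return map is a contraction. Its fixed point gives a stable periodic orbit that attracts every launched solution.

Suppose a global solution were unbounded. Its limit set in the $(\rho,n)$ system would meet $\rho=0$, and by Lemma 1 it would contain an equilibrium there. The points $(0,\pm e_3)$ are sources and cannot occur. Convergence to $u_\infty$ or its mirror image would mean blow-up. Accumulation there without convergence forces accumulation on an unstable branch, and hence at $v_\infty$ or its mirror image.

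In all remaining cases, then, the solution or its mirror image is eventually launched. It therefore converges to a periodic orbit, a contradiction. This proves (a).

*Step 3: one cycle of the ring.* Let $\Pi$ be the orthogonal projection onto $\mathbb E=\{x\in\mathbb R^N:\sum x_j=0\}$. For a given cycle let $s\in\mathbb E$ be the projection of the vector of launch times. Suppose that the mid-flight phases are $\vartheta j+\varphi_j$, up to a common constant and multiples of $2\pi$, with $\varphi\in\mathbb E$. Assume

$$
|s|\le c_1\delta,\qquad|\varphi|<c_2\delta.\tag{13}
$$

The constants $c_1,c_2$ are fixed below, before $\delta$. We write $o(\delta)$ for an error $O(\delta^{1+\alpha})$ plus a term that vanishes as $K\to0$ at fixed $\delta$.

Let $\mathcal F$ be $\mathcal D$ or $\mathcal T$, and put $\sigma=s_l-s_j$. In the frame of site $j$, a neighbor $l$ equals $e^{i(\psi_l-\psi_j)}Z(t-\sigma)+o(1)$ on $[4c_1\delta,\pi-4c_1\delta]$. No site blows up before the end of this interval, by (9). On it,

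$$
|Z(t-\sigma)-Z(t)+\sigma\dot Z(t)|\lesssim\sigma^2(\sin t)^{-5/2},
$$

which contributes $O(\delta^{1+\alpha})$ to $\mathcal F$. The two end intervals also contribute $O(\delta^{1+\alpha})$, by the kernel bound and Step 1. The contribution of the neighbor is therefore

$$
\mathcal F\big[e^{i(\psi_l-\psi_j)}(Z-\sigma\dot Z)\big]+o(\delta).
$$

Define

$$
(\mathsf Gx)_j=\sin\vartheta\,(x_{j-1}-x_{j+1}),\qquad(\mathsf Lx)_j=\cos\vartheta\,(2x_j-x_{j-1}-x_{j+1}).
$$

On $\mathbb E$, the operator $\mathsf G$ is antisymmetric, and it is invertible because $N$ is odd. The operator $\mathsf L$ is positive definite because $N\ge5$. Summing the terms of $f_j$ and using $\mathcal F[iZ]=0$ gives

$$
K^{-1}\mathcal F[\tilde f_j]=\mathcal F[Z]\big(\delta+(\mathsf G\varphi)_j\big)+\mathcal F[i\dot Z](\mathsf Gs)_j+\mathcal F[\dot Z](\mathsf Ls)_j+o(\delta).
$$

Put $x_j=d_j/(K\mathcal D[Z])$. By (8) and (9), there are real constants $\nu_1,\nu_2,\nu_3$ such that

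$$
x=\delta\mathbf 1+\mathsf G(\varphi+\nu_1s)+o(\delta),\tag{14}
$$

$$
s_{\rm next}=\big[1+K(\nu_3\mathsf G-\pi\mathsf L)\big]s+K\big[\nu_2\Pi x+o(\delta)\big].\tag{15}
$$

For small $K$, the matrix in (15) has norm at most $1-cK$ on $\mathbb E$. Choose

$$
c_1=(2N|\nu_2|+1)/c,\qquad c_2=6N\|\mathsf G^{-1}\|+4|\nu_1|c_1 .
$$

Call the cycle *successful* if every $x_j>0$. By (14), $\sum x_j=N\delta+o(\delta)$, so a successful cycle has $|x|\le2N\delta$. Equations (14) and (15) then give

$$
|\varphi|\le c_2\delta/2,\qquad|s_{\rm next}|\le c_1\delta,\qquad\max_jx_j\asymp\delta.\tag{16}
$$

Thus the spike times stay synchronized, however large the individual peaks are.

*Step 4: prescribing the peaks.* For $a\in\mathbb E$, start the ring from $z_j(0)=e^{i(\vartheta j+a_j)}Z(\epsilon^2)$. Let $\mathcal B\subset\mathbb E$ be the open ball of radius $c_2\delta$. We construct open sets $W_m\subset\mathbb E$ with two properties:

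- For $a\in W_m$, cycles $0,\dots,m-1$ are successful and cycle $m$ satisfies (13).
- The map $\varphi^{(m)}:W_m\to\mathcal B$ is continuous and proper, and has nonzero degree.

Here proper means that compact sets have compact preimages. Under (13) all sites are bounded near mid-flight, so the crossings $u=v$ are transverse. Their times and phases therefore depend continuously on $a$.

In cycle $0$ we have $s=0$. The projected phase deviation differs from $a$ by a bounded continuous function, so it is a proper map $\mathbb E\to\mathbb E$ of degree one. Let $W_0$ be the preimage of $\mathcal B$.

Given $W_m$, let $U_m\subset W_m$ be the set where cycle $m$ is successful. It is open by continuous dependence. On $U_m$ define the continuous map

$$
Y=\Pi(\ln x_j)_j=-\alpha\,\Pi\big(\ln M_j^{(m)}\big)_j .
$$

*The map $Y:U_m\to\mathbb E$ is proper.* Take a sequence on which $Y$ is bounded. By (16) its peaks are bounded, and its values of $\varphi^{(m)}$ lie in a compact subset of $\mathcal B$. A subsequence therefore converges in $W_m$. The corresponding solutions are uniformly bounded up to the next mid-flight, where every site has $u,v$ close to $1/\sqrt2$. The limiting solution has the same properties, so the limit lies in $U_m$.

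*The map $Y$ has nonzero degree.* Let $\tilde s$ be the projected vector of mid-flight times. It is continuous on $W_m$, and $\tilde s=s+o(\delta)$. Put $X=\mathsf G(\varphi^{(m)}+\nu_1\tilde s)$. As $\nu_1$ is deformed to zero, the zeros of $X$ stay in the compact set $|\varphi^{(m)}|\le c_2\delta/2$. Hence the degree of $X$ at $0$ is $\pm\deg\varphi^{(m)}$.

The set $V=\{|X|<\delta/2\}$ has compact closure in $W_m$. By (14), $x=\delta\mathbf1+X+o(\delta)$. It follows that $\overline V\subset U_m$, that all zeros of $\Pi x$ lie in $V$, and that $|\Pi x-X|<|X|$ on $\partial V$. So $\Pi x$ and $X$ have the same degree at $0$. Finally,

$$
\langle\Pi x,Y\rangle=\frac1{2N}\sum_{j,l}(x_j-x_l)(\ln x_j-\ln x_l)>0
$$

unless $\Pi x=0$. The linear homotopy from $\Pi x$ to $Y$ creates no new zeros, so $\deg Y\ne0$.

Now let $\psi^{(m)}$ be the vector of continuously followed mid-flight phases. By part (c) of the Proposition,

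$$
\Psi:=\varphi^{(m)}+\Pi\big(\psi^{(m+1)}-\psi^{(m)}\big)=-\frac\beta\alpha Y+\varphi^{(m)}+o(1),\tag{17}
$$

uniformly on $U_m$. Thus $\Psi$ is a bounded perturbation of $-(\beta/\alpha)Y$. It is therefore proper, with nonzero degree. Define

$$
W_{m+1}=\Psi^{-1}\big(2\pi\Pi k^{(m)}+\mathcal B\big),\qquad\varphi^{(m+1)}=\Psi-2\pi\Pi k^{(m)} .
$$

The subtraction changes the phases only by a common constant and multiples of $2\pi$. Together with (16), this verifies both inductive properties.

Each $\overline{W}_{m+1}$ is nonempty, compact and contained in $W_m$. Hence some $a$ lies in every $W_m$. Its solution completes infinitely many cycles of length $\pi+O(K)$, so it is global. Equations (16) and (17) give (12). ∎

Since each $W_m$ is open, every finite pattern occurs for an open set of initial phases.

### E. Higher dimensions and heterogeneous coupling

**Corollary.** *Theorem 2 holds on the periodic lattice $\mathbb Z_{p_1}\times\dots\times\mathbb Z_{p_d}$, for any dimension $d$ and distinct primes $p_i\ge5$, with $\vartheta_i=2\pi/p_i$ and $\lambda=K\big[\sum_i(2-2\cos\vartheta_i)+\delta\big]$.*

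*Proof.* Twist the phase by $\vartheta_i$ in direction $i$. Then $\mathsf G$ and $\mathsf L$ become sums over directions, and only the invertibility of $\mathsf G$ needs checking. Its eigenvalues are proportional to $\sum_i\sin\vartheta_i\sin(\kappa_i\vartheta_i)$, with $\kappa_i\in\mathbb Z_{p_i}$.

If this sum vanishes, each term is rational, because cyclotomic fields of coprime orders intersect in $\mathbb Q$. With $\omega_p=e^{2\pi i/p}$ and $\vartheta=2\pi/p$,

$$
4\sin\vartheta\sin\kappa\vartheta=\omega_p^{\kappa-1}+\omega_p^{1-\kappa}-\omega_p^{\kappa+1}-\omega_p^{-\kappa-1}.
$$

This is rational only if $\omega_p,\dots,\omega_p^{p-1}$ have equal coefficients, which for $p\ge5$ forces $\kappa=0$. So the kernel of $\mathsf G$ consists of the constant vectors. ∎

Part (b) also survives the addition to (1) of any locally Lipschitz terms bounded by $K^2\sum_l|z_l|$, since these add only $O(K^2)$ to $\|f_j\|$. This covers small disorder in the couplings and in all linear coefficients.

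For symbols below any fixed bound, sufficiently small changes of $A,B,C$ are allowed as well. Cut the change off above the largest height permitted by (12). It then satisfies the same bound, and the constructed solutions never reach the cutoff.

## III. Conclusions and future challenges

We have proved that the lattice (1) supports localized bursts of unlimited height. For the coefficients of [7], their shape and tail exponent are set by the flow at infinity. Strong coupling does not remove them from phase space, although it may put them out of reach of small initial data.

For the second set of coefficients, coupling alone sustains unbounded activity. Phase differences between neighbors determine how closely each site approaches blow-up. The resulting peak shifts the phase by $\beta\ln M$, which sets up the next cycle. Meanwhile diffusion keeps the spike times together.

Three questions remain open. First, we have not proved infinite recurrence for the coefficients of [7], where no explicit connection like (7) is known to us. Second, the tail law concerns one burst in an ensemble of initial data, and we do not claim that the solutions of Theorem 2 fill an attractor. The long-time statistics of a typical orbit are therefore undetermined. Third, even rings need a further idea, because $\mathsf G$ annihilates the alternating mode.

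## Appendix: the flow on the sphere

We prove Lemma 1.

*Equilibria.* An equilibrium with one zero component is one of the points $\pm e_i$. If no component vanishes, multiplying the equations $F=0$ in pairs gives

$$
n_1^2=\frac{(g-a_2)(g-a_3)}{b_2b_3},\quad n_2^2=\frac{(a_1-g)(g-a_3)}{(b_2+b_3)b_3},\quad n_3^2=\frac{(a_1-g)(g-a_2)}{(b_2+b_3)b_2}.
$$

Thus $a_2<g<a_1$. The sum of the three expressions is affine in $g$. Its endpoint values are $3/10$ and $19/20$ for set I, and $3/5$ and $11/13$ for set II. It never equals $1$, so there are no further equilibria. Linearization shows that $\pm e_3$ are sources.

*Limit sets.* Put $Q=b_3n_2^2-b_2n_3^2$. On $Q=0$ we have $Q'=2(a_2-a_3)b_2n_3^2$, which is positive except at $\pm e_1$. So orbits can cross only from $Q<0$ to $Q>0$.

The unstable and stable directions at $e_1$ have slopes $n_3/n_2\approx0.517$ and $-0.967$ for set I, and $0.177$ and $-0.869$ for set II. The unstable branches therefore lie in $Q>0$ and the stable branches in $Q<0$. Consequently there are no saddle connections, and no orbit accumulates at $\pm e_1$ without converging.

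By the Poincaré–Bendixson theorem, every orbit not excepted in the lemma accumulates at $\pm e_2$ or on a closed orbit. A closed orbit lies in one of the four simply connected components of $\{Q\ne0\}$. Since $\operatorname{div}F=\sum a_i-3g$,

$$
|Q|^{3/2}\operatorname{div}\big(|Q|^{-3/2}F\big)=\sum a_i-3\,\frac{a_2b_3n_2^2-a_3b_2n_3^2}{Q}.
$$

For $Q<0$ this is at least $\sum a_i-3a_3>0$. For $Q>0$ it is at most $\sum a_i-3a_2$, which equals $-7$ for set II. Dulac's criterion therefore excludes all closed orbits for set II, and we take $\mathcal R$ to be two small trapping neighborhoods of the sinks $\pm e_2$.

*Set I.* Closed orbits can now occur only in $Q>0$, and by the mirror symmetry we consider $n_2>0$. Put $X=n_1/n_2$, $Y=n_3/n_2$ and $S=\sqrt{1+X^2+Y^2}$. After a positive time change,

$$
X'=2SX-6Y-4X^2Y,\qquad Y'=-1.8SY+X(2-4Y^2).
$$

Consider the parallelogram

$$
\mathcal P=\big\{|Y|\le0.55,\ \ |X-\tfrac{10}3Y|\le\tfrac53\big\}.
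$$

On $\mathcal P$, the Cauchy–Schwarz inequality gives $X^2\le\frac{75}{81}(9+18Y^2)$. Hence $g=(X^2-9-18Y^2)/(5S^2)<0$.

For $0.55\le|Y|\le1/\sqrt2$ we have $|2-4Y^2|\le0.79<1.8|Y|$ and $|X|<S$. So $YY'<0$ there, and the flow crosses the horizontal sides of $\mathcal P$ inward.

On the side $Y=0.3X-0.5$, where $-1/6\le X\le7/2$,

$$
\big(X-\tfrac{10}3Y\big)'=S(3.8X-3)+3-\tfrac{77}{15}X-2X^2,\qquad S^2=1.09X^2-0.3X+1.25 .
$$

For $X\le15/19$ we use $S\ge1.1$. The derivative is then at most $-2X^2-\frac{143}{150}X-0.3$, which is always negative.

For $15/19\le X\le7/2$, convexity of $S$ gives $S\le0.9X+0.65$, as one checks at $X=3/4$ and $X=7/2$. The derivative is then at most $1.42X^2-5.36X+1.05$. This convex function is negative at those two points, and hence between them. The opposite side follows from the symmetry $(X,Y)\mapsto-(X,Y)$.

A closed orbit in $Q>0$ has $|Y|<1/\sqrt2$, and therefore $|Y|<0.55$. It surrounds the origin, so it meets the line $3X=10Y$ in the interior of $\mathcal P$. The origin, which represents $e_2$, is also interior. Taking $\mathcal R$ to be $\mathcal P$ together with its mirror image completes the proof. ∎
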